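\documentclass[oneside,article]{memoir}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\isopage[12]
\setlrmargins{*}{*}{1}
\checkandfixthelayout
\counterwithout{section}{chapter}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\msSet}{\mathsf{sSet}_+}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\mEx}{\operatorname{Ex}_+}
\newcommand{\mExop}{\operatorname{Ex}_+^{\mathrm{op}}}
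\newcommand{\sd}{\operatorname{sd}}
\newcommand{\msd}{\operatorname{sd}_+}
\newcommand{\mSd}{\operatorname{Sd}_+}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Cd}{\operatorname{Cd}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\msup}{\mathrm{max}^*}
\newcommand{\minsup}{\mathrm{min}^*}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\from}{\colon}

\title{An $\Ex^\infty$-Functor for Localizations of Quasicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the marked Ex-functor of Carranza, Kapulkin, and Lindsey has the homotopy type of the localization for every marked simplicial set, with no calculus of fractions assumed.
We then construct a second functor whose infinite iterate turns every marked simplicial set into a quasicategory presenting its localization.
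The iterate preserves finite limits and filtered colimits, and is thus an analogue of Kan's $\Ex^\infty$.
In particular, the Joyal model structure has a fibrant replacement functor that preserves finite limits.
\end{abstract}

\tableofcontents*

\section*{Introduction}

A localization is easy to characterize and difficult to write down.
Its universal property gives no bound on the zigzags needed to represent a morphism, and for $(\infty,1)$-categories one must also account for all higher homotopies between zigzags.
The calculus of fractions of Gabriel and Zisman \cite{GZ} avoids the difficulty by imposing conditions under which every morphism is a single cospan $x \to \cdot \xleftarrow{\sim} y$.

Carranza, Kapulkin, and Lindsey \cite{CKL} extended this calculus to quasicategories.
They mark an edge $A \subseteq B$ of the barycentric subdivision of $\Delta^n$ when $\max A = \max B$, and let $\mEx(\C,W)$ be the simplicial set of marked maps from subdivided simplices to $(\C,W)$.
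Their main theorem assumes that $\C$ is a quasicategory and that $(\C,W)$ satisfies a family of lifting conditions, called calculus of left fractions (CLF).
It has two conclusions: $\mEx(\C,W)$ is a quasicategory, and $\msup \from \C \to \mEx(\C,W)$ is the localization at $W$.

In this paper, we remove both assumptions.
The second conclusion survives as it stands, once localization is understood up to weak categorical equivalence.

\begin{theorem*}[cf.~Theorem~\ref{thm:mEx}]
For every marked simplicial set $(X,W)$, the map $\msup \from X \to \mEx(X,W)$ is a localization of $X$ at $W$.
\end{theorem*}

Thus CLF only governs whether $\mEx(\C,W)$ is fibrant.
Indeed, it becomes the fibrancy condition of a model structure (Corollary~\ref{cor:model}).

The first conclusion is false without CLF.
For the Kan--Quillen model structure, the corresponding defect of $\Ex$ is repaired by iterating it \cite{Kan}.
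This does not work for $\mEx$, because an edge of any iterate involves only one morphism outside $W$.
We therefore introduce a different subdivision of the simplex, which we call \emph{collared}.
Its right adjoint $\Fr$ has as edges the zigzags
\[ x \longrightarrow \cdot \longrightarrow \cdot \xleftarrow{\ \sim\ } y, \]
so that one application of $\Fr$ both composes and inverts.
Write $\Fr^\infty(X,W)$ for the simplicial set underlying the colimit of the iterates of $\Fr$.
Our main result is the following.

\begin{theorem*}[cf.~Theorems~\ref{thm:main} and~\ref{thm:fib}, and Proposition~\ref{prop:first-stage}]
For every marked simplicial set $(X,W)$, the simplicial set $\Fr^\infty(X,W)$ is a quasicategory, and the natural inclusion $X \to \Fr^\infty(X,W)$ is the localization of $X$ at $W$. Moreover:
\begin{enumerate}
\item $\Fr^\infty$ preserves vertices, finite limits, filtered colimits, and trivial fibrations;
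\item $\Fr^\infty$ takes marked left (right) fibrations to left (right) fibrations;
\item if $X$ is a quasicategory and $W$ is weakly closed under composition, then the first stage $\Fr(X,W)$ is already a quasicategory if and only if $(X,W)$ satisfies CLF.
\end{enumerate}
\end{theorem*}

The theorem has content even when nothing is inverted: it gives a fibrant replacement functor for the Joyal model structure that preserves finite limits (Corollary~\ref{cor:joyal}).
We know of no earlier such functor.
The absence of an analogue of $\Ex^\infty$ in \cite{CKL} was pointed out in \cite{nForum}, and the question of finding one for quasicategories has also been asked on MathOverflow.

Three natural strengthenings of the theorem are false:
\begin{itemize}
\item $\Fr$ cannot be replaced by $\mEx$, even if one alternates it with its dual and enlarges the marking at each stage (Proposition~\ref{prop:no-iteration});
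\item no right adjoint, and in particular no finite iterate of $\Fr$, produces the localization as a quasicategory for all inputs (Proposition~\ref{prop:no-products});
\item no pullback-preserving construction of the localization as a quasicategory preserves all fibrations (Proposition~\ref{prop:no-fibrations}).
\end{itemize}
We do not determine the full class of maps that $\Fr^\infty$ takes to fibrations.

\textbf{Relation to the work of Arakawa, Cnossen, and Mazel-Gee.}
Other descriptions of the localization need no hypotheses on $W$.
Mazel-Gee \cite{MG} showed that the Rezk nerve of a relative $\infty$-category presents its localization after passage to the associated complete Segal space.
Arakawa \cite{Ara} extended this to marked simplicial sets, and Arakawa and Cnossen \cite{AC25} gave a short model-independent proof.
Our first theorem is a close relative of these results, although its proof does not use them.

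The work closest to our main theorem is \cite{AC26}.
There, the Segalification of the Rezk nerve is identified with a Segal space of zigzags of arbitrary length, which generalizes the hammock localization of Dwyer and Kan \cite{DK}.
That Segal space is built from colimits in the $\infty$-category of spaces.
By contrast, the simplices of $\Fr^\infty(X,W)$ are actual diagrams in $X$ of fixed finite shapes, and this is what makes strict preservation of finite limits possible.
Formulas for mapping spaces under weaker hypotheses than CLF appear in \cite[\S7.2]{Cis}, \cite{ACK}, and \cite{AC26}.

\textbf{Comments on style.}
We work with left fractions.
Conjugating by $(-)^\op$ gives a right-handed version of each construction and statement, which we spell out only for $\mEx$.
Standard facts about quasicategories are quoted from \cite{HTT}.
The only result of \cite{CKL} that we use without proof is Theorem~\ref{thm:CKL}, and it is needed only for the statements that mention CLF.

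\textbf{Organization of the paper.}
Sections~\ref{sec:marked} and~\ref{sec:clf} contain the background.
Section~\ref{sec:criterion} gives a criterion for the right adjoint of a subdivision to leave the localization unchanged, and Section~\ref{sec:mEx} applies it to $\mEx$.
We define the collared subdivision in Section~\ref{sec:collar} and construct the localization in Section~\ref{sec:main}.
Section~\ref{sec:fib} treats fibrations, and Section~\ref{sec:sharp} proves the three negative results.

\chapter*{Preliminaries}
\cftaddtitleline{toc}{chapter}{Preliminaries}{}

\section{Marked simplicial sets and localization} \label{sec:marked}

This section fixes notation and states the standard results that we use.
Posets are identified with their nerves.

A \emph{marked simplicial set} $X$ is a simplicial set $UX$ with a set of \emph{marked} edges that contains the degenerate ones.
These form a category $\msSet$.
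For a simplicial set $K$, we write $K^\flat$ and $K^\sharp$ for the smallest and largest markings.
For a quasicategory $\D$, we write $\D^\natural$ for $\D$ marked at its equivalences.
Let $\Fun_+(X,\D)$ be the full subcategory of $\Fun(UX,\D)$ spanned by the marked maps $X \to \D^\natural$, and let $[X,\D]$ be the set of its objects up to equivalence.

\begin{theorem}[{\cite[\S3.1.3, Props.~3.1.4.1 and 3.1.5.3]{HTT}}] \label{thm:lurie}
There is a combinatorial model structure on $\msSet$ whose cofibrations are the monomorphisms and whose fibrant objects are the $\D^\natural$.
Its weak equivalences are the maps inducing an equivalence on $\Fun_+(-,\D)$ for every quasicategory $\D$.
The set of maps $X \to \D^\natural$ in $\Ho \msSet$ is $[X,\D]$.
The functor $(-)^\flat$ is left Quillen for the Joyal model structure. \qed
\end{theorem}

In particular, a map is a weak equivalence if and only if it induces a bijection on $[-,\D]$ for all $\D$.

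\begin{definition}
A map of simplicial sets $UX \to Z$ is a \emph{localization} of $X$ if, for every quasicategory $\D$, precomposition with it is an equivalence $\Fun(Z,\D) \to \Fun_+(X,\D)$.
\end{definition}

When $UX$ and $Z$ are quasicategories, this is the definition used in \cite{CKL}.
In general, it says that any Joyal fibrant replacement of $Z$ is the localization in the usual sense.

Call an edge of a simplicial set \emph{invertible} if every map to a quasicategory takes it to an equivalence.
For example, any edge in the image of a map from a Kan complex is invertible.

\begin{lemma} \label{lem:loc}
If $f \from X \to Y$ is a weak equivalence and all marked edges of $Y$ are invertible in $UY$, then $Uf$ is a localization of $X$.
\end{lemma}
\begin{proof}
The hypothesis on $Y$ says that $\Fun_+(Y,\D) = \Fun(UY,\D)$.
\end{proof}

Let $\Sp$ denote the quasicategory of spaces.

\begin{proposition} \label{prop:standard} \leavevmode
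\begin{enumerate}
\item An injective left adjoint between posets is left anodyne, and an injective right adjoint is right anodyne. Restricting a diagram in $\Sp$ along a left anodyne map does not change its limit \cite[Props.~4.1.1.3 and 4.1.1.8, Thm.~4.1.3.1]{HTT}.
\item If $A \to B$ is right anodyne, then $B \cup_A (A \ast \Delta^0) \to B \ast \Delta^0$ is inner anodyne \cite[Lem.~2.1.2.3]{HTT}.
\item A left fibration classified by $F \from B \to \Sp$ is a Kan fibration if and only if $F$ takes all edges to equivalences. Its sections form a Kan complex modelling $\lim F$, and restriction of sections to a subcomplex of $B$ is a Kan fibration \cite[Cor.~2.1.2.9, \S2.1.3, Cor.~3.3.3.4]{HTT}. \qed
\end{enumerate}
\end{proposition}

\section{Calculus of fractions and the marked Ex-functor} \label{sec:clf}

We now recall the constructions of \cite{CKL}.

Let $\msd[n]$ be the poset of non-empty subsets of $[n]$, with $A \subseteq B$ marked when $\max A = \max B$.
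This marked subdivision also occurs in \cite{BK12,Szu,LST}.
Taking images makes it a cosimplicial object of $\msSet$.
Its extension by colimits $\mSd \from \sSet \to \msSet$ has a right adjoint
\[ \mEx \from \msSet \to \sSet, \qquad (\mEx X)_n = \msSet(\msd[n], X). \]
The maps $\max \from \msd[n] \to (\Delta^n)^\flat$ induce $\max \from \mSd K \to K^\flat$ and $\msup \from UX \to \mEx X$.
Dually, we have $\minsup \from UX \to \mExop X := (\mEx X^\op)^\op$.

\begin{proposition}[cf.~{\cite[Prop.~11.1]{CKL}}] \label{prop:max}
For every simplicial set $K$, the map $\max \from \mSd K \to K^\flat$ is a weak equivalence.
\end{proposition}
\begin{proof}
For $K = \Delta^n$, the map has the section $i \mapsto \{0,\dots,i\}$.
The marked edges $A \subseteq \{0,\dots,\max A\}$ form a homotopy between the identity and the other composite.
Both $\mSd$ and $(-)^\flat$ preserve colimits and monomorphisms, so the general case follows by induction on skeleta.
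\end{proof}

The marking of $X$ is \emph{weakly closed under composition} if every map $(\Lambda^2_1)^\sharp \to X$ extends to $(\Delta^2)^\sharp$.
A marked quasicategory satisfies \emph{CLF} if its marking has this property and it admits extensions along the inclusions of marked subposets
\[ \{A \in \msd[n] \mid k \in A,\ A \neq [n]\} \subseteq \{A \in \msd[n] \mid k \in A\} \qquad (n \geq 2,\ 0 < k \leq n). \]

\begin{theorem}[{\cite[Thm.~7.5]{CKL}}] \label{thm:CKL}
Let $X$ be a marked quasicategory whose marking is weakly closed under composition.
Then $\mEx X$ is a quasicategory if and only if $X$ satisfies CLF. \qed
\end{theorem}

\chapter*{Subdivision and localization}
\cftaddtitleline{toc}{chapter}{Subdivision and localization}{}

\section{A criterion for subdivisions} \label{sec:criterion}

This section gives two conditions on a subdivision which ensure that its right adjoint does not change the localization (Theorem~\ref{thm:criterion}).
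The second condition abstracts the homotopy constructed for $\mEx$ in \cite[Lem.~9.3]{CKL}.

\begin{definition}
A \emph{subdivision} is a cosimplicial object $T[\bullet]$ of $\msSet$ with $T[0] = \Delta^0$, together with a cosimplicial map $\ell \from T[\bullet] \to (\Delta^\bullet)^\flat$.
\end{definition}

We write $T \from \sSet \to \msSet$ for the extension by colimits.
For a marked simplicial set $X$, let $TX$ be obtained from $T(UX)$ by also marking all edges in the image of $T[1] \to T(UX)$, for each marked edge $\Delta^1 \to UX$.
Since $T[0]$ is a point, $T(K^\flat) = TK$.

The resulting endofunctor of $\msSet$ has a right adjoint $\Ex_T$.
An $n$-simplex of $\Ex_T X$ is a marked map $T[n] \to X$.
An edge $T[1] \to X$ is marked if it takes \emph{all} edges of $T[1]$ to marked edges.
The map $\ell$ induces a natural map $\ell_X \from TX \to X$, whose transpose is
\[ \eta_X \from X \to \Ex_T X, \qquad x \mapsto x \circ \ell. \]

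A $p$-simplex $\tau$ of $T[n]$ determines two maps $T[p] \to T[n]$.
One is $T(\ell\tau)$, induced by the simplicial operator $\ell\tau \from [p] \to [n]$.
The other is $\tau \circ \ell$.

\begin{definition}
A subdivision is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(S)] The natural transformation $\ell \from TK \to K^\flat$ of functors $\sSet \to \Ho\msSet$ has a natural section $s$.
\item[(H)] For all $p, n$ and all $p$-simplices $\tau$ of $T[n]$, there is a simplicial homotopy
\[ h_\tau \from UT[p] \times \Delta^1 \to UT[n] \]
from $T(\ell\tau)$ to $\tau \circ \ell$. These satisfy $h_{\tau\theta} = h_\tau \circ (T\theta \times \id)$ and $h_{T\varphi \circ \tau} = T\varphi \circ h_\tau$ for all simplicial operators $\theta$ and $\varphi$.
\end{enumerate}
\end{definition}

Note that (S) does not require $\ell$ to be a weak equivalence, and (H) does not require the components of $h_\tau$ to be marked.
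The collared subdivision will need this freedom.

\begin{theorem} \label{thm:criterion}
If $T$ is admissible, then $\eta_X \from X \to \Ex_T X$ is a weak equivalence for every marked simplicial set $X$.
\end{theorem}

We prove this after two lemmas.
Throughout, $T$ is admissible and $E = \Ex_T$.

\begin{lemma} \label{lem:retraction}
For every quasicategory $\D$, there is a marked map $r \from E\D^\natural \to \D^\natural$ such that $r\eta$ is naturally equivalent to the identity.
\end{lemma}
\begin{proof}
Put $K = UE\D^\natural$.
For a simplicial map $u \from K' \to K$, write $\bar u \from TK' \to \D^\natural$ for its transpose, so that $\bar u = \overline{\id_K} \circ Tu$.
Choose $r \from K \to \D$ representing the class $\overline{\id_K} \circ s_K \in [K^\flat,\D]$.
By naturality of $s$, the map $ru$ represents $\bar u \circ s_{K'}$ for every $u$.

Take $u = \eta \from \D \to K$.
Then $\bar u$ is $\ell \from T\D \to \D^\flat$ followed by $\D^\flat \to \D^\natural$.
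Since $\ell s = \id$, we get $r\eta \simeq \id$.

Next, take $u \from \Delta^1 \to K$ to be a marked edge of $E\D^\natural$.
Then $\bar u$ sends every edge to an equivalence, so it factors through $\mathcal{G}^\natural$, where $\mathcal{G}$ is the largest Kan complex in $\D$.
Hence $ru$ is naturally equivalent to an edge of $\mathcal{G}$, and is itself an equivalence.
This shows that $r$ is marked.
\end{proof}

\begin{lemma} \label{lem:homotopy}
For every marked map $g \from EEX \to \D^\natural$, the composites $g \circ \eta_{EX}$ and $g \circ E\eta_X$ are naturally equivalent.
\end{lemma}
\begin{proof}
The simplicial set $UT(T[n])$ is the colimit of the $UT[p]$ over all simplices $\tau$ of $T[n]$.
Hence the $h_\tau$ glue to a map
\[ h \from UT(T[n]) \times \Delta^1 \to UT[n], \]
natural in $[n]$.
Its two ends are the marked maps $T(\ell)$ and $\ell_{T[n]}$.
Every marked edge of $T(T[n]) \times (\Delta^1)^\flat$ lies in one of the ends, so $h$ is a marked map on this product.

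An $n$-simplex of $EEX$ is a marked map $T(T[n]) \to X$.
Given $x \from T[n] \to X$ and $t \from [n] \to [1]$, let $H(x,t)$ be the composite
\[ T(T[n]) \xrightarrow{(\id,\ t \circ \ell \circ \ell_{T[n]})} T(T[n]) \times (\Delta^1)^\flat \xrightarrow{h} T[n] \xrightarrow{x} X. \]
This defines a simplicial map $H \from UEX \times \Delta^1 \to UEEX$.
Its ends send $x$ to $x \circ T(\ell) = \eta_{EX}(x)$ and to $x \circ \ell_{T[n]} = E\eta_X(x)$, respectively.
The component of $H$ at a vertex of $EX$ is a constant map $T(T[1]) \to X$, which is a degenerate edge of $EEX$.
So $gH$ is a natural transformation whose components are identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix a quasicategory $\D$ and a map $r$ as in Lemma~\ref{lem:retraction}.
We claim that $f \mapsto r \circ Ef$ defines an inverse to $\eta_X^* \from [EX,\D] \to [X,\D]$.

A natural equivalence from $f$ to $f'$ is a marked map $\alpha \from X \times (\Delta^1)^\sharp \to \D^\natural$.
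Since $E$ preserves products, we may form
\[ EX \times (\Delta^1)^\sharp \xrightarrow{\id \times \eta} E\big(X \times (\Delta^1)^\sharp\big) \xrightarrow{E\alpha} E\D^\natural \xrightarrow{r} \D^\natural. \]
This is a natural equivalence from $r \circ Ef$ to $r \circ Ef'$, so the assignment is well defined.

For $f \from X \to \D^\natural$, we have $r \circ Ef \circ \eta_X = r \circ \eta \circ f \simeq f$.
For $g \from EX \to \D^\natural$, Lemma~\ref{lem:homotopy} gives
\[ r \circ E(g\eta_X) = r \circ Eg \circ E\eta_X \simeq r \circ Eg \circ \eta_{EX} = r \circ \eta \circ g \simeq g. \qedhere \]
\end{proof}

\section{Localization via marked Ex, without fractions} \label{sec:mEx}

We now apply the criterion to the subdivision $(\msd,\max)$, for which $U\Ex_{\mSd} = \mEx$ and $U\eta = \msup$.

\begin{lemma} \label{lem:invertible}
Every marked edge of $\Ex_{\mSd} X$ is invertible in $\mEx X$.
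In particular, $\msup$ takes marked edges to invertible edges.
\end{lemma}
\begin{proof}
A marked edge is a map $e \from (\sd[1])^\sharp \to X$, where $\sd[1] = U\msd[1]$.
It lies in the image of $\mEx e \from \mEx (\sd[1])^\sharp \to \mEx X$.
The poset $\sd[1]$ has a greatest element, and any map $\mSd \partial\Delta^n \to (\sd[1])^\sharp$ extends to $\msd[n]$ by sending $[n]$ to that element.
So $\mEx(\sd[1])^\sharp$ is a contractible Kan complex, and $e$ is invertible.
\end{proof}

\begin{theorem} \label{thm:mEx}
Let $X$ be a marked simplicial set.
\begin{enumerate}
\item The map $\msup \from UX \to \mEx X$ is a localization of $X$.
\item The map $\minsup \from UX \to \mExop X$ is a localization of $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
By duality it is enough to treat (1).
Condition (S) holds by Proposition~\ref{prop:max}.
For (H), given $\tau = (A_0 \subseteq \dots \subseteq A_p)$ and a non-empty $I \subseteq [p]$, put
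\[ h_\tau(I,0) = \{\max A_i \mid i \in I\}, \qquad h_\tau(I,1) = A_{\max I}. \]
Both sets increase with $I$, and the first is contained in the second.
So $h_\tau$ is a map of posets with the required ends.
It is compatible with simplicial operators because order-preserving maps preserve maxima.
The result now follows from Theorem~\ref{thm:criterion} and Lemmas~\ref{lem:invertible} and~\ref{lem:loc}.
\end{proof}

Beke \cite{Beke} transferred the Kan--Quillen model structure along Kan's $\Ex$.
Theorem~\ref{thm:mEx} allows the same argument in the marked setting.

\begin{corollary} \label{cor:model}
There is a model structure on $\msSet$ with the weak equivalences of Theorem~\ref{thm:lurie}, in which $p$ is a fibration if and only if $\mEx p$ is a Joyal fibration.
A marked quasicategory whose marking is weakly closed under composition is fibrant in it if and only if it satisfies CLF.
\end{corollary}
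\begin{proof}
By Theorem~\ref{thm:mEx}, a map $f$ is a weak equivalence if and only if $\mEx f$ is a weak categorical equivalence.
By Proposition~\ref{prop:max}, $\mSd$ takes Joyal acyclic cofibrations to acyclic cofibrations of the model structure in Theorem~\ref{thm:lurie}.
Hence $\mEx$ takes transfinite composites of pushouts of their images to weak categorical equivalences.
As $\msSet$ is locally presentable, these are the hypotheses of the transfer theorem \cite[Thm.~11.3.2]{Hir}.
The last statement is Theorem~\ref{thm:CKL}.
\end{proof}

\chapter*{A fibrant model for the localization}
\cftaddtitleline{toc}{chapter}{A fibrant model for the localization}{}

\section{The collared subdivision} \label{sec:collar}

In this section, we define the collared subdivision and establish its two main features.
It maps back onto every inner horn (Proposition~\ref{prop:horn}), and it is admissible (Proposition~\ref{prop:admissible}).

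\begin{definition} \leavevmode
\begin{enumerate}
\item Let $P[n]$ be the poset of pairs $(a,A)$ with $a \in A \subseteq [n]$, where $(a,A) \leq (b,B)$ if $a \leq b$ and $A \subseteq B$.
A non-degenerate edge $(a,A) < (b,B)$ is marked if $a = b = \max A = \max B$.
\item The \emph{collared simplex} $\cd[n] \subseteq P[n]$ consists of the simplices
\[ (a_0,A_0) \leq \dots \leq (a_p,A_p) \quad \text{such that} \quad a_0,\dots,a_p \in A_0, \]
with the induced marking.
\end{enumerate}
\end{definition}

These conditions are preserved by faces and degeneracies, so $\cd[n]$ is a marked simplicial set.
It contains every marked edge of $P[n]$.
A simplicial operator $\theta$ acts by $(a,A) \mapsto (\theta a,\theta A)$, and this makes both families cosimplicial.
They are subdivisions by means of the map
\[ \lambda(a,A) = a. \]
We write $P$ and $\Cd$ for their extensions by colimits, and we put
\[ \Fr := \Ex_{\Cd} \from \msSet \to \msSet. \]

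\begin{example}
The collared $1$-simplex is
\[ (0,\{0\}) \longrightarrow (0,\{0,1\}) \longrightarrow (1,\{0,1\}) \xleftarrow{\ \sim\ } (1,\{1\}). \]
In general, the vertices $(a,[n])$ span a copy of $\Delta^n$, and the rest of $\cd[n]$ is a collar joining this copy to the boundary.
\end{example}

The underlying simplicial set of $\cd[n]$ is the Bousfield--Kan homotopy colimit \cite{BK72} of the diagram of faces $A \mapsto \Delta^A$, and $P[n]$ is the Grothendieck construction of the same diagram.

For a face $\Delta^A \subseteq \Delta^n$, the object $P\Delta^A$ is the subcomplex of $P[n]$ of those simplices with $A_p \subseteq A$.
These subcomplexes intersect as the faces do.
Hence, for any subcomplex $K \subseteq \Delta^n$, the object $PK$ is the full subposet of pairs $(a,A)$ with $\Delta^A \subseteq K$.
Likewise, $\Cd K = PK \cap \cd[n]$.
Taking $K = \partial\Delta^n$ shows that $P$ and $\Cd$ preserve monomorphisms.

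\begin{proposition} \label{prop:horn}
For $0 < k < n$, the map $\lambda \from \Cd\Lambda^n_k \to (\Lambda^n_k)^\flat$ extends to a marked map $\rho \from \cd[n] \to (\Lambda^n_k)^\flat$.
\end{proposition}
\begin{proof}
Call $A \subseteq [n]$ \emph{large} if $A \cup \{k\} = [n]$, and \emph{small} otherwise.
A simplex of $\Delta^n$ lies in $\Lambda^n_k$ exactly when its set of vertices is small.
Define
\[ \rho(a,A) = \begin{cases} a & \text{if $A$ is small,} \\ \max(a,k) & \text{if $A$ is large.} \end{cases} \]
Supersets of large sets are large, so $\rho$ is an order-preserving map $P[n] \to [n]$.
It agrees with $\lambda$ on $\Cd\Lambda^n_k$.

Let $(a_0,A_0) \leq \dots \leq (a_p,A_p)$ be a simplex of $\cd[n]$.
If $A_0$ is small, then all values of $\rho$ on this simplex lie in the small set $A_0 \cup \{k\}$, because every $a_i$ belongs to $A_0$.
If $A_0$ is large, then all the $A_i$ are large, and all values lie in $\{k,\dots,n\}$.
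This set is small because $k > 0$.
So $\rho$ carries $\cd[n]$ into $\Lambda^n_k$.

Finally, let $(a,A) < (a,B)$ be a marked edge.
If $B$ is small, both endpoints are sent to $a$.
If $B$ is large, then $n \in B$ because $k < n$.
In that case $a = \max B = n$, and both endpoints are sent to $n$.
\end{proof}

To prove admissibility, we compare $\Cd$ with $\mSd$ by way of $P$.
Define marked maps
\[ j \from \msd[n] \to P[n], \quad j(A) = (\max A, A), \qquad q \from P[n] \to \msd[n], \quad q(a,A) = \{x \in A \mid x \leq a\}. \]
Both are cosimplicial.
For $q$, note that if $x \in A$ satisfies $x > a$ and $\theta x \leq \theta a$, then $\theta x = \theta a$, which lies in $\theta q(a,A)$.
We have $\lambda j = \max$ and $\max \circ\, q = \lambda$.
The image of $j$ contains every non-degenerate marked edge of $P[n]$.
Moreover,
\[ j(B) \leq (a,A) \iff B \subseteq q(a,A), \qquad (a,A) \leq j(B) \iff A \subseteq B. \]
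So, for each subcomplex $K \subseteq \Delta^n$, the inclusion of posets $j \from \mSd K \to PK$ is both a left adjoint and a right adjoint.
By Proposition~\ref{prop:standard}(1), it is both left and right anodyne.

The next lemma is a relative form of the known comparison between homotopy colimits and Grothendieck constructions (cf.~\cite[\S3.2.2]{HTT}).
We prove it by pairing off simplices, in the manner of \cite{Moss} and \cite[\S6]{CKL}.

\begin{lemma} \label{lem:anodyne}
The inclusion $\cd[n] \cup P\partial\Delta^n \subseteq P[n]$ is inner anodyne on underlying simplicial sets.
Consequently, $\Cd K \to PK$ is an acyclic cofibration for every simplicial set $K$.
\end{lemma}
\begin{proof}
Consider a strict chain $c = (x_0 < \dots < x_p)$ in $P[n]$, with $x_i = (a_i,A_i)$.
Call the vertex $x_i$ \emph{stray} if $a_i \notin A_0$.
The chain is \emph{missing}, that is, not in the domain of the inclusion, exactly when $A_p = [n]$ and some vertex is stray.

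Suppose $c$ is missing, and let $x_m$ be its first stray vertex, so $m \geq 1$.
Let $b$ be the largest element of $A_0$ that is less than $a_m$; it exists because $a_0 < a_m$.
Put $y = (b,A_m)$.
Since $a_{m-1} \in A_0$, we have
\[ x_{m-1} \leq y < x_m. \]
Also $y \neq x_0$, because $a_m \in A_m$ forces $A_m \neq A_0$.
Call $c$ \emph{complete} if $y = x_{m-1}$.

Inserting or deleting $y$ changes neither the first vertex, nor the last vertex, nor the set of stray vertices.
It therefore does not change $y$.
So the missing chains fall into disjoint pairs, each consisting of a complete chain $c$ and its face $d_{m-1}c$.
Here $0 < m-1 < p$.

Attach to each pair the triple
\[ \big({-|A_0|},\ p,\ \text{number of stray vertices}\big) \]
of its complete member.
Order the finitely many pairs lexicographically by these triples, breaking ties arbitrarily.
We claim that if $c$ is complete, $i \neq m-1$, and $d_ic$ is missing, then $d_ic$ belongs to an earlier pair.
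\begin{itemize}
\item If the first set of $d_ic$ is strictly larger than $A_0$, the first entry of the triple decreases. In the remaining cases, the first set is $A_0$.
\item If $i \neq m$, then $d_ic$ has first stray vertex $x_m$ and contains $y$. So it is complete, and it has dimension $p-1$.
\item If $i = m$, then $d_ic$ has one stray vertex fewer than $c$. The complete member of its pair has dimension at most $p$, and it has the same stray vertices as $d_ic$.
\end{itemize}
This proves the claim.
Adjoining the pairs in order therefore exhibits the inclusion as a composite of pushouts of inner horn inclusions $\Lambda^p_{m-1} \subseteq \Delta^p$.

The domain of the inclusion contains all marked edges.
So the inclusion is a pushout of a minimally marked inner anodyne map, and hence an acyclic cofibration.
Building $K$ from its cells expresses $\Cd K \to PK$ as a transfinite composite of pushouts of these inclusions.
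\end{proof}

\begin{proposition} \label{prop:admissible}
The subdivision $(\cd,\lambda)$ is admissible.
\end{proposition}
\begin{proof}
For (S), consider the natural zigzag
\[ K^\flat \xleftarrow{\ \max\ } \mSd K \xrightarrow{\ j\ } PK \longleftarrow \Cd K. \]
The backward maps are weak equivalences by Proposition~\ref{prop:max} and Lemma~\ref{lem:anodyne}.
So the zigzag defines a natural map $s_K \from K^\flat \to \Cd K$ in $\Ho\msSet$.
It is a section of $\lambda$ because $\lambda j = \max$.

For (H), let $\tau = \big((a_0,A_0) \leq \dots \leq (a_p,A_p)\big)$ be a simplex of $\cd[n]$.
For $I \subseteq [p]$, write $a(I) = \{a_i \mid i \in I\}$.
On the vertices $(i,I)$ of $\cd[p]$, define
\[ h_\tau((i,I),0) = (a_i, a(I)), \qquad h_\tau((i,I),1) = (a_i, A_i). \]
By the definition of $\cd[n]$, we have $a(I) \subseteq A_0 \subseteq A_i$ for all $I$ and $i$.
Hence $h_\tau$ is an order-preserving map $P[p] \times [1] \to P[n]$.

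Let $((i_u,I_u),t_u)_{u}$ be a simplex of $\cd[p] \times \Delta^1$, so that every $i_u$ lies in $I_0$.
The first coordinates $a_{i_u}$ of its image all lie in $a(I_0)$.
The first set of its image is $a(I_0)$ or $A_{i_0}$, and in either case contains $a(I_0)$.
So the image is a simplex of $\cd[n]$.

The two ends of $h_\tau$ are $\Cd(\lambda\tau)$ and $\tau \circ \lambda$.
The two naturality equations are immediate from the formulas.
\end{proof}

\section{Localization via the iterated functor} \label{sec:main}

We can now construct the localization of an arbitrary marked simplicial set as a quasicategory.
Afterwards, we identify CLF as the case in which a single step suffices.

\begin{definition}
For a marked simplicial set $X$, put
\[ \Fr^\infty X := U \colim\big( X \xrightarrow{\eta_X} \Fr X \xrightarrow{\eta_{\Fr X}} \Fr^2 X \xrightarrow{\eta_{\Fr^2 X}} \cdots \big). \]
\end{definition}

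An $n$-simplex of $\Fr^\infty X$ is thus represented by a marked map $\Cd^m \Delta^n \to X$ for some $m$.
A morphism is represented by a zigzag of length $3^m$ whose backward edges are marked.

\begin{theorem} \label{thm:main}
Let $X$ be a marked simplicial set.
\begin{enumerate}
\item The simplicial set $\Fr^\infty X$ is a quasicategory.
\item The natural map $UX \to \Fr^\infty X$ is a localization of $X$. It is a monomorphism and is bijective on vertices.
\item The functor $\Fr^\infty \from \msSet \to \sSet$ preserves finite limits, filtered colimits, and trivial fibrations.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), an inner horn in $\Fr^\infty X$ comes from a map $f \from (\Lambda^n_k)^\flat \to \Fr^m X$ for some $m$.
With $\rho$ as in Proposition~\ref{prop:horn}, the composite $f\rho \from \cd[n] \to \Fr^m X$ is an $n$-simplex of $\Fr^{m+1} X$.
Its restriction to $\Lambda^n_k$ is the transpose of $f\lambda$, which is $\eta f$.
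So it fills the horn.

For (2), the map $\lambda \from U\cd[n] \to \Delta^n$ has the section $a \mapsto (a,[n])$.
Hence each $\eta$ is a monomorphism.
It is bijective on vertices because $\cd[0] = \Delta^0$.
By Theorem~\ref{thm:criterion} and Proposition~\ref{prop:admissible}, each $\eta$ is an acyclic cofibration.
So the map $X \to \colim_m \Fr^m X$ is one as well.

By Lemma~\ref{lem:loc}, it remains to see that every marked edge of the colimit is invertible.
Such an edge comes from a marked edge $w$ of some $Y = \Fr^m X$.
Since $\lambda = \max \circ\, q$, the map $U\eta_Y$ factors as
\[ UY \xrightarrow{\ \msup\ } \mEx Y \xrightarrow{\ q^*\ } U\Fr Y. \]
The edge $\msup(w)$ is invertible by Lemma~\ref{lem:invertible}, and so is its image in $\Fr^\infty X$.

For (3), the functor $\Fr$ preserves limits because it is a right adjoint.
It preserves filtered colimits because each $\cd[n]$ is finite.
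It preserves trivial fibrations because $\Cd$ preserves monomorphisms.
The functor $U$ has the same three properties.
Finally, filtered colimits of simplicial sets commute with finite limits and with colimits, and a filtered colimit of trivial fibrations is a trivial fibration.
\end{proof}

\begin{corollary} \label{cor:joyal}
The assignment $K \mapsto \Fr^\infty(K^\flat)$ is a fibrant replacement functor for the Joyal model structure that preserves vertices, finite limits, and filtered colimits.
\end{corollary}
\begin{proof}
A localization of $K^\flat$ is a weak categorical equivalence out of $K$, and $(-)^\flat$ preserves limits and colimits.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(3) lets one localize structures defined by finite limits without losing strictness.
For example, $\Fr^\infty$ takes a monoid or an operad in $\msSet$ to one in quasicategories.
Applied to hom-objects, it takes a category enriched in $\msSet$ to one enriched in quasicategories.
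\end{remark}

The next result shows that a single application of $\Fr$ to a marked quasicategory is essentially $\mEx$.

\begin{proposition} \label{prop:first-stage}
For a marked quasicategory $X$, the restriction maps
\[ U\Fr X \longleftarrow U\Ex_P X \xrightarrow{\ j^*\ } \mEx X \]
are trivial fibrations.
In particular, if the marking of $X$ is weakly closed under composition, then $U\Fr X$ is a quasicategory if and only if $X$ satisfies CLF.
\end{proposition}
\begin{proof}
By adjunction, we must extend marked maps into $X$ along the two inclusions
\[ \cd[n] \cup P\partial\Delta^n \subseteq P[n], \qquad j(\msd[n]) \cup P\partial\Delta^n \subseteq P[n]. \]
Both domains contain all non-degenerate marked edges, so it is enough to extend the underlying maps.
For the first inclusion, this is possible by Lemma~\ref{lem:anodyne}.

For the second, let $Q \subseteq P[n]$ be the full subposet consisting of $P\partial\Delta^n$ and the greatest element $(n,[n])$.
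Then $Q = P\partial\Delta^n \ast \Delta^0$ and $\msd[n] = \mSd\partial\Delta^n \ast \Delta^0$ as simplicial sets.
The map $j \from \mSd\partial\Delta^n \to P\partial\Delta^n$ is right anodyne.
By Proposition~\ref{prop:standard}(2), the inclusion of the domain into $Q$ is inner anodyne, so we may extend to $Q$.
We then precompose with the retraction $P[n] \to Q$ that sends each $(a,[n])$ to $(n,[n])$.

The domain of a trivial fibration is a quasicategory if and only if its codomain is.
So the last statement follows from Theorem~\ref{thm:CKL}.
\end{proof}

\chapter*{Properties of the model}
\cftaddtitleline{toc}{chapter}{Properties of the model}{}

\section{Fibrations} \label{sec:fib}

Kan's $\Ex^\infty$ preserves Kan fibrations.
The literal analogue for localizations is impossible (Proposition~\ref{prop:no-fibrations}).
In this section, we prove the analogue for left and right fibrations.

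\begin{definition}
A map $p \from Y \to X$ in $\msSet$ is a \emph{marked left fibration} if:
\begin{enumerate}
\item $Up$ is a left fibration;
\item an edge of $Y$ is marked if and only if its image is marked; and
\item the pullback of $Up$ along every marked edge $\Delta^1 \to UX$ is a Kan fibration.
\end{enumerate}
\emph{Marked right fibrations} are defined dually.
\end{definition}

By Proposition~\ref{prop:standard}(3), the last condition says that the classifying map $UX \to \Sp$ takes marked edges to equivalences.

\begin{theorem} \label{thm:fib}
The functor $\Fr$ preserves marked left fibrations and marked right fibrations.
Consequently, $\Fr^\infty$ takes them to left and right fibrations, respectively.
\end{theorem}
\begin{proof}
Let $p \from Y \to X$ be a marked left fibration.
Condition (2) for $\Fr p$ follows at once from the same condition for $p$.
That condition also shows that any lift along $Up$ of a marked map is marked.
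So we may disregard markings when solving lifting problems against $p$.

For (1), let $0 \leq k < n$ and fix $x \from \cd[n] \to X$.
We must extend sections of $x^*p$ from $\Cd\Lambda^n_k$ to $\cd[n]$.
Let $F \from \cd[n] \to \Sp^\natural$ classify $x^*p$.
By Proposition~\ref{prop:standard}(3), it suffices to show that
\[ \lim_{\cd[n]} F \longrightarrow \lim_{\Cd\Lambda^n_k} F \]
is an equivalence.

Use Lemma~\ref{lem:anodyne} to extend $F$ to $P[n]$.
Use Proposition~\ref{prop:max} to choose $G \from \Delta^n \to \Sp$ and a natural equivalence $Fj \simeq G \circ \max$.
For each subcomplex $K \subseteq \Delta^n$, we obtain maps
\[ \lim_{\Cd K} F \longleftarrow \lim_{PK} F \longrightarrow \lim_{\mSd K} Fj \simeq \lim_{\mSd K} (G \circ \max) \longleftarrow \lim_K G, \]
compatible with inclusions of subcomplexes.
The limit of a marked map $Z \to \Sp^\natural$ is the space of maps into it from the terminal diagram in $\Fun_+(Z,\Sp)$.
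So the first and last maps are equivalences, by Lemma~\ref{lem:anodyne} and Proposition~\ref{prop:max}.
The middle map is an equivalence because $j$ is left anodyne.
We are reduced to the map $\lim_{\Delta^n} G \to \lim_{\Lambda^n_k} G$.
It is an equivalence because $\Lambda^n_k \subseteq \Delta^n$ is left anodyne.

For (3), let $e \from \cd[1] \to X$ be a marked edge of $\Fr X$.
All edges in the image of $e$ are marked, so $e^*(Up)$ is a Kan fibration by Proposition~\ref{prop:standard}(3).
A horn lifting problem for the pullback of $U\Fr p$ along this edge transposes to a lifting problem of $\Cd\Lambda^n_k \subseteq \cd[n]$ against $e^*(Up)$, where now $0 \leq k \leq n$.
For $K \subseteq \Delta^n$, the three maps in
\[ \Cd K \longrightarrow PK \xleftarrow{\ j\ } \mSd K \xrightarrow{\ \max\ } K^\flat \]
are weak homotopy equivalences on underlying simplicial sets.
Hence $\Cd\Lambda^n_k \subseteq \cd[n]$ is anodyne, and the lift exists.

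For a marked right fibration, the classifying map is defined on the opposite simplicial set.
The same proof applies, using that $j$ is also right anodyne and that $\Lambda^n_k \subseteq \Delta^n$ is right anodyne for $0 < k \leq n$.
The last statement holds because left fibrations and right fibrations are closed under filtered colimits.
\end{proof}

\begin{example}
If $p$ is a Kan fibration, then $p^\sharp$ is both a marked left fibration and a marked right fibration.
So $\Fr^\infty(p^\sharp)$ is a Kan fibration, as it is for Kan's functor.
\end{example}

\section{Obstructions to further improvement} \label{sec:sharp}

This last section proves the three negative results announced in the introduction.
The first explains why a new subdivision was needed.

\begin{proposition} \label{prop:no-iteration}
Let $X_0$ be the marked poset $0 \to 1 \xleftarrow{\sim} 2 \to 3$.
For each $m \geq 0$, let $X_{m+1}$ be either $\mEx X_m$ or $\mExop X_m$, with any marking for which the canonical map $X_m \to X_{m+1}$ is a weak equivalence.
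Then $\colim_m UX_m$ is not a quasicategory.
\end{proposition}
\begin{proof}
Every $X_m$ has vertex set $\{0,1,2,3\}$.
Consider the marked map $X_0 \to (\Delta^2)^\natural$ that sends these vertices to $0,1,1,2$.
It extends along the acyclic cofibration $X_0 \to X_m$.
Hence a marked edge of $X_m$ with one endpoint equal to $0$, or to $3$, is a loop.

An edge from $0$ to $3$ in $\mEx X_m$ is a cospan $0 \to z \xleftarrow{\sim} 3$, and so $z = 3$.
An edge from $0$ to $3$ in $\mExop X_m$ is a span $0 \xleftarrow{\sim} z \to 3$, and so $z = 0$.
In both cases, $X_m$ already has an edge from $0$ to $3$.
Since $X_0$ has none, neither does the colimit.

On the other hand, $X_1$ contains edges $0 \to 1 \to 2 \to 3$, the middle one being the formal inverse of the marked edge.
In a quasicategory, these would have a composite.
\end{proof}

For the remaining two results, a \emph{localization functor} means a functor $R \from \msSet \to \sSet$ with values in quasicategories, together with a natural map $UX \to RX$ that is a localization of $X$.
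Both arguments adapt standard examples.

\begin{proposition} \label{prop:no-products}
No localization functor preserves countable products.
In particular, none is a right adjoint.
\end{proposition}
\begin{proof}
Let $Z_m$ be the zigzag poset $0 \to 1 \leftarrow 2 \to \cdots$ on the set $\{0,\dots,m\}$, with all edges marked.
An edge of $\prod_m Z_m$ changes each coordinate by at most one.
So the vertices $x = (0)_m$ and $y = (m)_m$ lie in different connected components.
Testing against a discrete quasicategory shows that they remain in different components of $R(\prod_m Z_m)$.
However, each $RZ_m$ contains an edge from $0$ to $m$, so $\prod_m RZ_m$ contains an edge from $x$ to $y$.
\end{proof}

\begin{proposition} \label{prop:no-fibrations}
If a localization functor $R$ preserves pullbacks, then it does not take the fibration $i \from (\Delta^{\{0,2\}})^\natural \to (\Delta^2)^\natural$ to a Joyal fibration.
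\end{proposition}
\begin{proof}
The inclusion $(\Lambda^2_1)^\flat \to (\Delta^2)^\natural$ is a weak equivalence.
Its pullback along $i$ is the inclusion $\{0\} \sqcup \{2\} \to (\Delta^{\{0,2\}})^\natural$, which is not a weak equivalence.
The functor $R$ preserves and reflects weak equivalences, and it preserves this pullback square.
In any model category, the pullback of a weak equivalence between fibrant objects along a fibration is a weak equivalence.
So $Ri$ cannot be a fibration.
\end{proof}

\end{document}
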